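\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{thm}{section}

\begin{document}

\title{\bf The exact order of the discrepancy of random subsequences of $\{n\alpha\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be a random walk on the integers. For $\alpha$ of finite Diophantine type, Berkes and Borda found the almost sure discrepancy of $\{S_k\alpha\}$ up to logarithmic factors. We determine its exact order for every irrational $\alpha$, when the steps are symmetric, have finite variance, or have suitably centered power tails. The main tool is a two-sided tail estimate for the discrepancy of a random walk on the circle. Beyond the critical Diophantine type we find a law of the triple logarithm, whose constant is given by a Donsker--Varadhan variational problem. For steps with finite variance and nonzero mean, we show that the discrepancy agrees with that of $\{n\alpha\}$ up to $O(\sqrt{\log\log N/N})$.
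\end{abstract}

\section{Introduction}

The \textit{discrepancy} of a real sequence $(x_k)$,
\[ D_N(x_k)=\sup_{0\le a<b\le 1}\left|\frac1N\,\#\{1\le k\le N: \{x_k\}\in[a,b)\}-(b-a)\right|, \]
tends to zero precisely when the sequence is uniformly distributed mod 1. For $\{n\alpha\}$ its size is governed by rational approximation. Write $\|\cdot\|$ for the distance to the nearest integer. If
\begin{equation}\label{dio}
\|q\alpha\|\ge Cq^{-\gamma}\qquad(q=1,2,\dots)
\end{equation}
with some $C>0$, then $D_N(\{n\alpha\})$ is $O(N^{-1/\gamma})$ for $\gamma>1$, and $O(\log N/N)$ in the badly approximable case $\gamma=1$. These bounds are attained if $\alpha$ has \textit{strong type} $\gamma$, that is, if $0<\liminf q^\gamma\|q\alpha\|<\infty$; see \cite{KN,BB1}. For subsequences $\{n_k\alpha\}$ the classical estimates, such as those of Philipp \cite{PH} and Baker \cite{BA}, concern almost every $\alpha$.

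An individual $\alpha$ becomes accessible when the subsequence is random. Throughout, $X_1,X_2,\dots$ are i.i.d.\ random variables with characteristic function $\varphi$, $S_k=X_1+\dots+X_k$, and $D_N=D_N(\{S_k\alpha\})$. After work of Schatte \cite{SCH} and Weber \cite{WE}, Berkes and Borda \cite[Theorem 2.3]{BB1} proved the following. Assume \eqref{dio}, and that with some $c>0$ and some integer $d>0$, either
\begin{equation}\label{oldcond}
1-|\varphi(2\pi x)|\ge c\|dx\|^\beta\qquad\text{or}\qquad|\varphi(2\pi x)-\varphi(2\pi y)|\ge c\|d(x-y)\|
\end{equation}
holds identically, where $0<\beta\le2$, and $\beta=1$ in the second case. Then a.s.
\begin{equation}\label{old}
D_N=\begin{cases}O\big(\sqrt{\log\log N/N}\,\log^sN\big)&\text{if }\beta\gamma\le2,\\[2pt]
O\big((\log\log N/N)^{1/(\beta\gamma)}\big)&\text{if }\beta\gamma>2,\end{cases}
\end{equation}
with $s=1$ for $\beta<2$ and $s=2$ for $\beta=2$. Their lower bounds are $\Omega(\sqrt{\log\log N/N})$ and $\Omega(N^{-1/(\beta\gamma)})$, so a gap remains in every case. For general steps with finite variance and nonzero mean they left even the exponent of $N$ open \cite[Section 2.3]{BB1}.

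In \cite{BB2} the same authors proved the law of the iterated logarithm (LIL) for $D_N$ for heavy-tailed steps with $\beta\gamma<1$. In \cite{BB3} they obtained the LIL for a single test function of bounded variation, for positive integrable steps and $\gamma<(3+\sqrt5)/4$. Wu and Zhu \cite{WZ} estimated the expected Wasserstein distances $W_p$, $p<\infty$, under the condition
\begin{equation}\label{cond}
|1-\varphi(2\pi x)|\ge c\|dx\|^\beta\qquad(x\in\R),
\end{equation}
which follows from either half of \eqref{oldcond}. They also raised the lower bound to $D_N=\Omega(\sqrt{\log N/N})$ for centered steps with finite variance and badly approximable $\alpha$.

In this paper we replace each estimate in \eqref{old} by the optimal one, assuming only \eqref{cond}. We then remove the Diophantine condition altogether. The two simplest walks already show what happens.

\begin{prop}\label{special}
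Let $\alpha$ be irrational, with convergent denominators $q_n$.
\begin{enumerate}
\item[(i)] If $\P(X_1=1)=\P(X_1=2)=1/2$, then
\[ D_N=D_{\lfloor3N/2\rfloor}(\{n\alpha\})+O\big(\sqrt{\log\log N/N}\big)\quad\text{a.s.} \]
\item[(ii)] Let $\P(X_1=1)=\P(X_1=-1)=1/2$. If $\alpha$ is badly approximable, then
\[ 0<\limsup_{N\to\infty}\frac{\sqrt N}{\log N}D_N<\infty\quad\text{a.s.} \]
If $\|q_n\alpha\|\asymp q_n^{-\gamma}$ with some $\gamma>1$, then
\[ 0<\limsup_{N\to\infty}\left(\frac N{\log\log\log N}\right)^{1/(2\gamma)}D_N<\infty\quad\text{a.s.} \]
\end{enumerate}
\end{prop}

\noindent These are special cases of Theorems \ref{drift} and \ref{type} below.

\section{Results}

We write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The distinct convergent denominators of $\alpha$ are $1=q_1<q_2<\cdots$, and $\eta_n=\|q_n\alpha\|$. We call $X_1$ \textit{primitive} if it is integer-valued and its support has greatest common divisor 1. For integer-valued steps this is only a normalization, as a common divisor can be moved into $\alpha$.

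\subsection{Irrationals of finite type}

Call $X_1$ \textit{$\beta$-regular} if it is primitive and
\[ 1-|\varphi(x)|\gg|x|^\beta,\qquad|1-\varphi(x)|\ll|x|^\beta\qquad(x\to0). \]
In this case, by periodicity and continuity,
\begin{equation}\label{reg}
|1-\varphi(2\pi x)|\asymp\operatorname{Re}(1-\varphi(2\pi x))\asymp\|x\|^\beta\qquad(x\in\R).
\end{equation}
Primitive steps with mean zero and finite variance are 2-regular. Primitive steps with $\P(|X_1|\ge x)\asymp x^{-\beta}$, $0<\beta<2$, centered as in \cite[Proposition 2.1]{BB1}, are $\beta$-regular by \cite[Proposition 3.2 and Section 6]{BB1}.

\begin{thm}\label{type}
Assume \eqref{dio} and \eqref{cond} with $\gamma\ge1$ and $0<\beta\le2$. Then $D_N=O(g(N))$ a.s., where
\[ g(N)=\begin{cases}\sqrt{\log\log N/N}&\text{if }\beta\gamma<2,\\[2pt]
(\log\log N)/\sqrt N&\text{if }\beta\gamma=2,\ \beta<2,\\[2pt]
(\log N)/\sqrt N&\text{if }\beta=2,\ \gamma=1,\\[2pt]
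(\log\log\log N/N)^{1/(\beta\gamma)}&\text{if }\beta\gamma>2.\end{cases} \]
All four bounds are optimal: if $X_1$ is $\beta$-regular and $\eta_n\asymp q_n^{-\gamma}$, then $\limsup D_N/g(N)>0$ a.s.
\end{thm}

Irrationals with $\eta_n\asymp q_n^{-\gamma}$ exist for every $\gamma\ge1$, as one sees by choosing the partial quotients recursively, and they satisfy \eqref{dio}. For $\gamma=1$ they are exactly the badly approximable numbers.

\subsection{The case $\beta\gamma>2$}

Here we find the precise upper limit for every $\alpha$ of strong type $\gamma$. Put $\kappa=1/(\beta\gamma)<1/2$ and $\theta_n=q_n^\gamma\eta_n$, and let $\ell(N)\ge0$ be the solution of
\begin{equation}\label{elldef}
\sum_{q_n\le N}\exp\big(-\theta_n^\beta\,\ell(N)\big)=1.
\end{equation}
We will see that $\ell(N)\to\infty$ and $\ell(N)\ll\log\log\log N$. If $\theta_n\to\theta\in(0,\infty)$, the sum has $\asymp\log\log N$ terms, and so $\ell(N)\sim\theta^{-\beta}\log\log\log N$.

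Suppose that $S_k/k^{1/\beta}$ converges in law to a nondegenerate limit, and let $(Z_t)$ be the corresponding strictly stable process. Let $\mathcal L$ be the generator of $Z_t$ mod 1. For a probability measure $\nu$ on $\T$ put
\[ D(\nu)=\sup_J\big|\nu(J)-|J|\big|,\qquad I(\nu)=\sup_{f>0}\left(-\int_\T\frac{\mathcal Lf}f\,d\nu\right), \]
where $J$ runs over arcs, and $f$ over positive functions in the domain of $\mathcal L$. Thus $I$ is the Donsker--Varadhan functional.

\begin{thm}\label{exact}
Let $X_1$ be primitive, and let $S_k/k^{1/\beta}$ converge in law to a nondegenerate limit, where $0<\beta\le2$. If $\alpha$ has strong type $\gamma>2/\beta$, then
\[ \limsup_{N\to\infty}\left(\frac N{\ell(N)}\right)^{\kappa}D_N=K:=\sup_\nu\frac{D(\nu)}{I(\nu)^{\kappa}}\quad\text{a.s.} \]
The supremum is over all $\nu$ other than Lebesgue measure, and $0<K<\infty$.
\end{thm}

For these walks, therefore, neither the upper nor the lower bound of \cite{BB1} is ever the true order. If $\E X_1=0$ and $\E X_1^2<\infty$, then $I(\nu)=\frac12\E X_1^2\int_\T((\sqrt p\,)')^2$ for $\nu$ with density $p$.

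\subsection{The case of a nonzero mean}

Every primitive integrable $X_1$ with $\E X_1\ne0$ satisfies \eqref{cond} with $\beta=d=1$. Theorem \ref{type} and the lower bounds of \cite{BB1} thus show that for nondegenerate steps and strong type $\gamma$, the exponent left open in \cite[Section 2.3]{BB1} is $\min\{1/2,1/\gamma\}$. With a finite variance we can say much more.

\begin{thm}\label{drift}
Let $X_1$ be primitive, with $\E X_1=\mu\ne0$ and $\E X_1^2<\infty$. For every irrational $\alpha$,
\[ D_N=D_{\lfloor|\mu|N\rfloor}(\{n\alpha\})+O\big(\sqrt{\log\log N/N}\big)\quad\text{a.s.} \]
\end{thm}

In particular, the LIL bound holds under \eqref{dio} up to and including $\gamma=2$. For strong type $\gamma>2$ we get $0<\limsup N^{1/\gamma}D_N<\infty$ a.s., with no logarithmic factor.

\subsection{Main theorem}

Now let $X_1$ be real-valued, put $\varphi_h=\varphi(2\pi h\alpha)$, and assume only that $\varphi_h\ne1$ for all integers $h\ne0$. For $l=0,1,\dots$ and real $H>0$ define
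\[ \rho(h)=|1-\varphi_h|^{1/2},\qquad w_l=2^{-l}\max_{1\le h\le2^l}\frac1{\rho(h)}, \]
\[ A(H)=\sum_{2^l\le H}w_l,\qquad W(H)=\sum_{2^l\le H}w_l^2. \]
Let $\Delta_N=ND_N$ and $\Delta_N^*=\max_{n\le N}\Delta_n$. The lower bounds use the \textit{sector condition}: with some constant $K_0$,
\begin{equation}\label{sector}
|\varphi_1|<1,\qquad|1-\varphi_h|\le K_0\operatorname{Re}(1-\varphi_h)\quad(h\in\Z).
\end{equation}
For irrational $\alpha$ it holds for all $\beta$-regular steps, and for all nondegenerate symmetric integer-valued steps, whatever their tails.

\begin{thm}\label{main}
Let $N\ge1$ be an integer, and let $H,u\ge1$.
\begin{enumerate}
\item[(i)] With an absolute constant $C$,
\[ \P\left(\Delta_N^*\ge C\Big(\frac NH+\sqrt N\,A(H)+\sqrt{uNW(H)}\Big)\right)\le e^{-u}. \]
In particular, $\P(\Delta_N^*\ge3CN/H)\le e^{-u}$ if $N\ge H^2(A(H)^2+uW(H))$.
\item[(ii)] Assume \eqref{sector}. With some $c>0$ depending only on the law of $X_1\alpha$,
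\[ \P(\Delta_N^*\ge cN/H)\ge ce^{-u}\qquad\text{if }N\le H^2\big(A(H)^2+uW(H)\big). \]
\end{enumerate}
\end{thm}

This yields a test for any proposed rate. Let $g$ be a positive nonincreasing function. Call $\lambda>0$ \textit{admissible} if the numbers $H_j=\lambda/g(2^j)$ satisfy
\begin{equation}\label{adm}
H_j^2A(H_j)^2\le2^j\ \text{ for all large }j,\qquad\sum_{j:\,H_j\ge1}\exp\left(-\frac{2^j}{H_j^2W(H_j)}\right)<\infty.
\end{equation}
Let $\lambda_g\in[0,\infty]$ be the supremum of the admissible $\lambda$, or $0$ if there is none.

\begin{thm}\label{test}
Under \eqref{sector}, with positive constants $c,C$ independent of $g$,
\[ \frac c{\lambda_g}\le\limsup_{N\to\infty}\frac{D_N}{g(N)}\le\frac C{\lambda_g}\quad\text{a.s.} \]
The upper bound holds without \eqref{sector}, and $C$ is absolute.
\end{thm}

For $\beta$-regular steps and an arbitrary irrational $\alpha$, the test can be read off the continued fraction. Indeed, if $H$ is a power of 2, then
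\begin{equation}\label{cf}
A(H)\asymp\sum_{q_n\le H}b_n,\qquad W(H)\asymp\sum_{q_n\le H}b_n^2,\qquad b_n=\frac1{q_n\eta_n^{\beta/2}}.
\end{equation}
Theorems \ref{drift} and \ref{test} thus cover every irrational $\alpha$ for all three classes of steps considered in \cite[Sections 2.1--2.3]{BB1}. We do not determine the value of the upper limit when $\beta\gamma\le2$. Nor do we claim sharpness for walks of infinite variance which violate \eqref{sector}.

The proof in \cite{BB1} estimates each exponential sum in the Erd\H os--Tur\'an inequality separately. We treat all frequencies up to $H$ together, using the martingale decomposition of Gordin and Lif\v sic \cite{GL}. The key observation is that the quadratic variation of this martingale is controlled by the discrepancy itself (Lemma \ref{mart}). Stopping the walk when $\Delta_n$ reaches a multiple of $N/H$ then gives both halves of Theorem \ref{main}. We also borrow the use of dissociated sets from Chang's lemma \cite{CH}, Riesz products from Hal\'asz \cite{HA}, and adaptive truncation from Ossiander \cite{OS}.

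\section{A martingale approximation}

The supremum defining the discrepancy may be taken over all arcs of $\T$, so it is invariant under rotations and reflections. Hence, if $\Delta_N'$ is formed from $X_{M+1},\dots,X_{M+N}$ as $\Delta_N$ is from $X_1,\dots,X_N$, then
\begin{equation}\label{sub}
|\Delta_{M+N}-\Delta_N'|\le\Delta_M.
\end{equation}
Also $1\le\Delta_N\le N$. Writing $V(f)$ for the total variation of $f$ on $\T$, Koksma's inequality \cite{KN} gives
\begin{equation}\label{koksma}
\left|\sum_{k=1}^Nf(S_k\alpha)-N\int_\T f\right|\le V(f)\Delta_N.
\end{equation}
We denote by $\langle M\rangle_n$ the sum of the conditional variances of the first $n$ increments of a martingale $M$ with $M_0=0$. If the increments are bounded by $b$ in absolute value, Freedman's inequality \cite{FR} gives, for $u,v>0$,
\begin{equation}\label{freedman}
\P\big(|M_n|\ge\sqrt{2uv}+ub\text{ and }\langle M\rangle_n\le v\text{ for some }n\big)\le2e^{-u}.
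\end{equation}

For a real trigonometric polynomial $f$ with mean zero, put
\[ R(f)=\sum_{h\ne0}\frac{|\hat f(h)|}{\rho(h)^2},\qquad\sigma(f)^2=\sum_{h\ne0}|\hat f(h)|^2\frac{1-|\varphi_h|^2}{\rho(h)^4}\le2\sum_{h\ne0}\frac{|\hat f(h)|^2}{\rho(h)^2}. \]

\begin{lem}\label{mart}
Let $f$ be as above, of degree at most $H$. There is a martingale $M_n=M_n(f)$, linear in $f$, whose $n$th $\sigma$-algebra is generated by $X_1,\dots,X_{n+1}$, whose increments are bounded by $2R(f)$, and which satisfies
\[ \left|\sum_{k=1}^nf(S_k\alpha)-M_n\right|\le2R(f),\qquad\big|\langle M\rangle_n-n\sigma(f)^2\big|\le4\pi H\sigma(f)^2\Delta_n. \]
\end{lem}

\begin{proof}
Let $F(x)=\sum_{h\ne0}\hat f(h)e(hx)/(1-\varphi_h)$ and $PF(x)=\E F(x+X_1\alpha)$. Then $F-PF=f$ and $|F|\le R(f)$. Set
\[ M_n=\sum_{k=1}^n\big(F(S_{k+1}\alpha)-PF(S_k\alpha)\big). \]
The first difference in the claim equals $F(S_1\alpha)-F(S_{n+1}\alpha)$. Next, $\langle M\rangle_n=\sum_{k\le n}\Gamma(S_k\alpha)$, where $\Gamma(x)=\E p(x)^2$ and $p(x)=F(x+X_1\alpha)-PF(x)$. By Parseval's identity, $\int_\T\Gamma=\sigma(f)^2$. As $p$ has degree at most $H$,
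\[ V(p^2)\le2\|p\|_2\|p'\|_2\le4\pi H\|p\|_2^2. \]
Thus $V(\Gamma)\le4\pi H\sigma(f)^2$, and we apply \eqref{koksma} to $\Gamma$.
\end{proof}

\begin{lem}\label{tilt}
In Lemma \ref{mart} assume $V(f)\le1$. Let $\lambda>0$ and $a=\lambda^2N\sigma(f)^2/24$, and suppose that $2\lambda R(f)\le1$ and $a/\lambda\ge4R(f)$. Then
\[ \P\left(\Delta_N^*\ge\min\Big\{\frac N{8\pi H},\frac a{2\lambda}\Big\}\right)\ge(1-e^{-a})e^{-a-1}. \]
\end{lem}

\begin{proof}
Let $b$ be the minimum in the claim. Let $\tau$ be the first $n\le N$ with $\Delta_n\ge b$, or $N$ if there is none. Consider the mean one martingale
\[ \mathcal E_n=e^{\lambda M_n}\Big/\prod_{k=1}^n\E\big(e^{\lambda(M_k-M_{k-1})}\mid X_1,\dots,X_k\big). \]
Since $e^x\ge1+x+x^2/3$ for $|x|\le1$, we have $\mathcal E_n\le\exp(\lambda M_n-\lambda^2\langle M\rangle_n/6)$. Whenever $\Delta_n<b$, we have $M_n\le\Delta_n+2R(f)\le a/\lambda$. Hence $\mathcal E_\tau\le e^{a+1}$ always. If $\Delta_N^*<b$, then in addition $\langle M\rangle_N\ge N\sigma(f)^2/2$, and so $\mathcal E_\tau\le e^{-a}$. Therefore $1=\E\mathcal E_\tau\le e^{-a}+e^{a+1}\P(\Delta_N^*\ge b)$.
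\end{proof}

\begin{lem}\label{expsum}
For $h\ne0$, the sums $T_h(N)=\sum_{k=1}^Ne(hS_k\alpha)$ satisfy
\[ \E\max_{n\le N}|T_h(n)|\ll\sqrt N/\rho(h). \]
If $1-|\varphi_h|^2\ge c\rho(h)^2$ and $N\rho(h)^2$ is large enough in terms of $c$, then also $\E|T_h(N)|\gg_c\sqrt N/\rho(h)$.
\end{lem}

\begin{proof}
Up to an error of at most 2, $(1-\varphi_h)T_h(n)$ equals the martingale
\[ U_n=\sum_{k=1}^ne(hS_{k-1}\alpha)\big(e(hX_k\alpha)-\varphi_h\big). \]
The moduli of its increments are i.i.d., at most 2, and have second moment $\delta=1-|\varphi_h|^2\le2\rho(h)^2$. The upper bound follows from Doob's inequality if $N\rho(h)^2\ge1$, and from $|T_h(n)|\le N$ otherwise. For the lower bound, $\E|U_N|^2=N\delta$, while $\E|U_N|^4\ll(N\delta)^2+N\delta$ by Burkholder's inequality. H\"older's inequality gives $\E|U_N|\gg\sqrt{N\delta}$ when $N\delta\ge1$.
\end{proof}

\section{Small divisors}

\subsection{An entropy estimate}

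Implied constants in this subsection are absolute. The identity $zz'-1=(z-1)(z'-1)+(z-1)+(z'-1)$, the Cauchy--Schwarz inequality and the bound $\E|e(hX_1\alpha)-1|^2\le2\rho(h)^2$ show that
\begin{equation}\label{tri}
\rho(h\pm h')\le\rho(h)+\rho(h').
\end{equation}
We smooth the sequence $w_l$ by setting
\[ v_s=\max_{0\le l\le s}2^{-(s-l)/4}w_l,\qquad r_s=\frac1{2^sv_s}. \]
Then $\sum_{s\le m}v_s\ll A(2^m)$ and $\sum_{s\le m}v_s^2\ll W(2^m)$. If $2^{l-1}<h\le2^l\le2^s$, then $\rho(h)\ge1/(2^lw_l)\ge2^{3(s-l)/4}r_s$. Hence
\begin{equation}\label{rholow}
\rho(h)\ge r_s\max\big\{1,(2^{s-1}/h)^{3/4}\big\}\qquad(1\le h\le2^s).
\end{equation}

\begin{lem}\label{structure}
Let $y\ge2$ and $\Lambda(s,y)=\{1\le h\le2^s:\rho(h)<yr_s\}$.
\begin{enumerate}
\item[(i)] Distinct elements of $\Lambda(s,y)\cup\{0\}$ differ by $\gg2^sy^{-4/3}$.
\item[(ii)] For $0<\delta\le1$, the circle can be split into $\exp(O(\log^2(y/\delta)))$ sets, on each of which $|e(hx)-e(hx')|\le\delta$ for all $h\in\Lambda(s,y)$.
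\end{enumerate}
\end{lem}

\begin{proof}
A positive difference $h$ of two elements has $\rho(h)\le2yr_s$ by \eqref{tri}, so (i) follows from \eqref{rholow}.

Let $\{h_1,\dots,h_p\}$ be a maximal subset of $\Lambda(s,y)$ with distinct subset sums; we may assume $p\ge1$. Two of these sums differ by some $1\le h\le p2^s/(2^p-1)$, and $\rho(h)\le pyr_s$. By \eqref{rholow} we get $(2^p-1)/(2p)\le(py)^{4/3}$, whence $p\ll\log y$. By maximality, every element of $\Lambda(s,y)$ is a combination of the $h_i$ with coefficients $0,\pm1$. It remains to cut $\T$ into $\lceil2\pi p/\delta\rceil$ equal arcs, and to classify $x$ by the arcs containing $h_1x,\dots,h_px$.
\end{proof}

For a metric $d$ on $\T$ and $a=1,2$, Talagrand's functional $\gamma_a(d)$ is the infimum of $\sup_x\sum_{n\ge0}2^{n/a}d(x,E_n)$ over sets with $|E_0|=1$ and $|E_n|\le2^{2^n}$. We use three known facts.
\begin{enumerate}
\item[(a)] $\gamma_a(d)\ll\int_0^\infty(\log\mathcal N(\e))^{1/a}\,d\e$, where $\mathcal N(\e)$ is the covering number \cite{TA}.
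\item[(b)] If $d$ is the $L^2$ metric of a centered Gaussian process $G$, then $\gamma_2(d)\asymp\E\sup G$ \cite{TA}.
\item[(c)] Let $Y$ be a continuous process such that, for all $x,x'$ and $u\ge0$,
\[ \P\big(|Y(x)-Y(x')|>\sqrt u\,d_2(x,x')+ud_1(x,x')\big)\le2e^{-u}. \]
Then for $u\ge1$, with probability at least $1-e^{-u}$,
\[ \sup_x|Y(x)-Y(0)|\ll\gamma_2(d_2)+\gamma_1(d_1)+\sqrt u\operatorname{diam}d_2+u\operatorname{diam}d_1. \]
This is due to Dirksen \cite[Theorem 3.5]{DI}.
\end{enumerate}

\begin{lem}\label{entropy}
Let $H=2^m$, $w=\max_{l\le m}w_l$, and
\[ d_2(x,x')^2=\sum_{h=1}^H\frac{|e(hx)-e(hx')|^2}{h^2\rho(h)^2},\qquad d_1(x,x')=\sum_{h=1}^H\frac{|e(hx)-e(hx')|}{h\rho(h)^2}. \]
Then $\gamma_2(d_2)\ll A(H)$, $\gamma_1(d_1)\ll Hw^2$, and
\[ \sum_{h=1}^H\frac1{h^2\rho(h)^2}\ll W(H),\qquad\sum_{h=1}^H\frac1{h\rho(h)^2}\ll Hw^2. \]
\end{lem}

\begin{proof}
Let $y$ run over $2,4,8,\dots$. By \eqref{rholow}, the sets
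\[ \{2^{s-1}<h\le2^s:\ yr_s/2\le\rho(h)<yr_s\}\qquad(0\le s\le m) \]
partition $\{1,\dots,H\}$. By Lemma \ref{structure} (i) such a set has $O(y^{4/3})$ elements. It therefore contributes $O(v_s^2y^{-2/3})$ to the first sum, and the total is $O(W(H))$.

The metric $d_2$ is the $L^2$ metric of
\[ G(x)=\sum_{h=1}^H\frac{\xi_h\cos2\pi hx+\xi_h'\sin2\pi hx}{h\rho(h)}, \]
with independent standard normal coefficients. By (a), (b) and Lemma \ref{structure} (ii), the part of $G$ belonging to one of the above sets has expected supremum
\[ \ll v_sy^{-1/3}\int_0^1\log(y/\delta)\,d\delta\ll v_sy^{-1/3}\log y. \]
Summing over $s$ and $y$, and using (b) again, we get $\gamma_2(d_2)\ll A(H)$.

By Lemma \ref{structure} (i) with $s=m$, the sum of $1/h$ over $\Lambda(m,y)$ is $O(H^{-1}y^{4/3}\log y)$. Hence the $h\le H$ with $yr_m/2\le\rho(h)<yr_m$ contribute $O(Hv_m^2y^{-2/3}\log y)$ to the second sum. Since $v_m\le w$, that sum is $O(Hw^2)$, and its part outside $\Lambda(m,y)$ is $O(Hw^2y^{-1/2})$. Lemma \ref{structure} (ii) with $\delta=y^{-1/2}$ now splits $\T$ into $\exp(O(\log^2y))$ sets of $d_1$-diameter $O(Hw^2y^{-1/2})$. By (a), $\gamma_1(d_1)\ll Hw^2$.
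\end{proof}

\subsection{Continued fractions}\label{cfsection}

Recall that $\|h\alpha\|\ge\eta_n$ for $1\le h<q_{n+1}$, that $1/(2q_{n+1})\le\eta_n\le1/q_{n+1}$, and that $q_{n+2}\ge2q_n$. Under \eqref{cond} with $d=1$ we therefore have $w_l\ll2^{-l}\eta_n^{-\beta/2}$ for $q_n\le2^l<q_{n+1}$. This proves the upper bounds in \eqref{cf}, for all $H\ge1$. Under \eqref{reg} we also have $w_l\gg b_n$ for $2^{l-1}<q_n\le2^l$. Each $l$ arises from at most two $n$, so the lower bounds in \eqref{cf} follow.

If $\gamma>1$, fix $1<\gamma'<\gamma$, choosing $\beta\gamma'>2$ in the case $\beta\gamma>2$. Call $q_n$ \textit{exceptional} if $\eta_n\le q_n^{-\gamma'}$. The exceptional denominators $Q_1<Q_2<\cdots$ satisfy $Q_{i+1}\ge Q_i^{\gamma'}/2$. Thus there are $O(\log\log N)$ of them up to $N$, and $O(1)$ in $(N,N^2]$.

\begin{lem}\label{ell}
Let $\alpha$ have strong type $\gamma>1$. Then $\ell(N)$ is nondecreasing and tends to infinity, $\ell(N)\ll\log\log\log N$, and $\ell(N^2)\sim\ell(N)$. The series
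\[ \sum_n\exp\big(-\lambda\theta_n^\beta\ell(q_n)\big) \]
converges for $\lambda>1$. For $\lambda=1$ it diverges, even when restricted to exceptional $q_n$.
\end{lem}

\begin{proof}
We have $\theta_n^\beta\ge c>0$ and $\liminf\theta_n<\infty$, so $\ell(N)\uparrow\infty$ by \eqref{elldef}. A nonexceptional denominator has $\theta_n>q_n^{\gamma-\gamma'}$. Hence the sum of $\exp(-t\theta_n^\beta)$ over these denominators is finite for $t>0$, and tends to 0 as $t\to\infty$. Now \eqref{elldef} gives $1\ll e^{-c\ell(N)}\log\log N$, which is the upper bound for $\ell(N)$. Likewise, for fixed $\e>0$,
\[ \sum_{q_n\le N^2}\exp\big(-(1+\e)\theta_n^\beta\ell(N)\big)\le e^{-c\e\ell(N)}+o(1)<1 \]
for large $N$, whence $\ell(N^2)\le(1+\e)\ell(N)$.

Let $\lambda>1$, and let $j$ be a large integer. By \eqref{elldef}, the sum of $\exp(-j\theta_n^\beta)$ over the $n$ with $j-1<\ell(q_n)\le j$ is at most 1. These $n$ thus contribute at most $e^{-c(\lambda(j-1)-j)}$ to the series, which therefore converges. If it converged for $\lambda=1$, the left hand side of \eqref{elldef} would tend to 0 by dominated convergence. Finally, the nonexceptional part of the series converges.
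\end{proof}

\section{Proof of the upper bounds}

\subsection{Theorems \ref{main}, \ref{test} and \ref{type}}

\begin{proof}[Proof of Theorem \ref{main} (i)]
It suffices to find an absolute constant $B\ge1$ such that
\begin{equation}\label{threshold}
\P(\Delta_N^*\ge BN/H)\le e^{-u}\qquad\text{if }H=2^m,\ N\ge H^2(A(H)^2+uW(H)).
\end{equation}
Indeed, let $\Phi$ be the sum of the three terms in (i). If $\Phi\ge N$, the claim is trivial. Otherwise we apply \eqref{threshold} to the largest power of 2 not exceeding $N/\Phi$.

Let $\psi(x)=\{x\}-1/2$. Then $\Delta_n$ is the oscillation of $x\mapsto\sum_{k\le n}\psi(S_k\alpha-x)$. By Vaaler's theorem \cite{VA}, there are real trigonometric polynomials $f^\pm$ of degree at most $H$ and mean zero such that $|\hat f^\pm(h)|\le1/|h|$ and $f^--1/H\le\psi\le f^++1/H$.

Let $\tau$ be the first $n\le N$ with $\Delta_n\ge BN/H$, or $N$ if there is none. Put $Y^\pm(x)=M_\tau(f^\pm(\cdot-x))$. These are trigonometric polynomials in $x$ with mean zero, so Lemmas \ref{mart} and \ref{entropy} give
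\[ \Delta_\tau\ll N/H+Hw^2+\max_\pm\sup_x|Y^\pm(x)-Y^\pm(0)|. \]
Since $w_0^2\ge1/2$, we have $N\ge H$, and so $\Delta_\tau\le(B+1)N/H$. By Lemma \ref{mart}, it follows that $\langle M(f)\rangle_\tau\ll BN\sigma(f)^2$ for every $f$ of degree at most $H$.

For $f=f^\pm(\cdot-x)-f^\pm(\cdot-x')$ we have $\sigma(f)\ll d_2(x,x')$ and $R(f)\ll d_1(x,x')$. By \eqref{freedman}, the processes $Y^\pm$ satisfy the hypothesis of (c) with constant multiples of $\sqrt{BN}\,d_2$ and $d_1$. Apply (c) with $u+1$ to both of them, and use Lemma \ref{entropy} and $w^2\le W(H)$. With probability at least $1-e^{-u}$ we obtain
\[ \Delta_\tau\ll\frac NH+\sqrt{BN}\big(A(H)+\sqrt{uW(H)}\big)+uHW(H)\ll\sqrt B\,\frac NH. \]
The implied constant does not depend on $B$. For large $B$ this forces $\Delta_\tau<BN/H$, which means $\Delta_N^*<BN/H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{test}]
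Let $\lambda$ be admissible. For large $j$ with $H_j\ge1$, the number $u_j=2^j/(H_j^2W(H_j))$ is at least 1, because $W\le A^2$. By Theorem \ref{main} (i), $\P(\Delta_{2^j}^*\ge3C2^j/H_j)\le e^{-u_j}$. If $H_j<1$, then trivially $\Delta_{2^j}^*<2^j/H_j$. By the Borel--Cantelli lemma, a.s.\ for all large $j$ and $2^{j-1}<N\le2^j$ we have $D_N\ll1/H_j\le g(N)/\lambda$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{type}]
Replacing $X_k$ by $X_k/d$ and $\alpha$ by $d\alpha$, we may assume $d=1$. We show that every small $\lambda$ is admissible. Note that $b_n\ll q_n^{\beta\gamma/2-1}$ for all $n$, and that $b_n\le q_n^{\beta\gamma'/2-1}$ if $\gamma>1$ and $q_n$ is not exceptional. In the first three cases, the upper bounds in \eqref{cf} thus show that $A(H)$ and $W(H)$ are $O(1)$, $O(\log\log H)$ and $O(\log H)$, respectively. In each of these cases $H_j^2A(H_j)^2\ll\lambda^22^j$ and $2^j/(H_j^2W(H_j))\gg\lambda^{-2}\log j$, which gives \eqref{adm}.

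Let $\beta\gamma>2$, and put $Q_0=1$. If $i\ge0$ is the largest index with $Q_i\le H$, then
\[ H^2W(H)\le H^2A(H)^2\ll H^{\beta\gamma'}+H^{\beta\gamma}(Q_i/H)^{\beta\gamma-2}. \]
With $L_j=\log\log\log2^j$ we have $2^j=\lambda^{-\beta\gamma}L_jH_j^{\beta\gamma}$. So for small $\lambda$, large $j$, and the index $i$ belonging to $H_j$,
\[ \frac{2^j}{H_j^2A(H_j)^2}\ge4L_j\min\big\{H_j^{\beta(\gamma-\gamma')},(H_j/Q_i)^{\beta\gamma-2}\big\}. \]
Here $L_j\ge\frac12\log(i+2)$, because $i\ll\log\log2^j$. As $H_j$ grows geometrically, the series in \eqref{adm} is $\ll1+\sum_i(i+2)^{-2}$. The first condition in \eqref{adm} holds as well.
\end{proof}

\subsection{Theorem \ref{exact}}

Assume the hypotheses of Theorem \ref{exact}, and write $\E e^{ixZ_1}=e^{-\Psi(x)}$. Then $|\Psi(x)|\asymp\operatorname{Re}\Psi(x)\asymp|x|^\beta$, and $1-\varphi(x)\sim\Psi(x)$ as $x\to0$. Thus $X_1$ is $\beta$-regular.

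Let $L_T$ be the occupation measure of $Z_t$ mod 1 on $[0,T]$, normalized to have mass 1. This process has continuous, strictly positive transition densities. By the theorem of Donsker and Varadhan \cite{DV} (see also \cite[Section 4.2]{DS}), $L_T$ satisfies the large deviation principle in the weak topology with speed $T$ and rate $I$, uniformly in the starting point. By Skorokhod's invariance principle, the empirical measure of $S_k\eta$ mod 1, $k\le T\eta^{-\beta}$, converges in law to $L_T$ as $\eta\downarrow0$ with $T$ fixed. The functional $D$ is weakly continuous, being Lipschitz in the Prokhorov metric.

In the definition of $I$ take $f=1+\operatorname{Re}(ze(hx))$, with $|z|=|\hat\nu(h)|/4$ and a suitable argument of $z$. This gives $I(\nu)\ge|\Psi(2\pi h)||\hat\nu(h)|^2/8$. By the Erd\H os--Tur\'an inequality, $D(\nu)\ll\sum_{h\ge1}|\hat\nu(h)|/h\ll I(\nu)^{1/2}$. Since $D\le1$ and $\kappa<1/2$, it follows that $K<\infty$.

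For $\eta>0$ define
\[ Y(\eta)=\max\big\{(N\eta^\beta)^\kappa D_N(\{S_k\eta\}):\ N\eta^\beta\le\eta^{-1/2}\big\}. \]
The next lemma shows that only one denominator matters at any given time.

\begin{lem}\label{reduce}
With probability 1,
\[ \limsup_{N\to\infty}\left(\frac N{\ell(N)}\right)^\kappa D_N\le\limsup_{n\to\infty}\frac{Y(\eta_n)}{(\theta_n^\beta\ell(q_n))^\kappa}. \]
\end{lem}

\begin{proof}
As $\gamma>1$, we can fix $0<\e<1/5$ with $\kappa+\e<(1-\e)/\beta$. Let $M$ be a large power of 2, let $M/2<N\le M$, and put $H=M^{\kappa+\e}$. Call $1\le h\le H$ \textit{resonant} if $\|h\alpha\|^\beta\le M^{\e-1}$.

If $h,h'$ are resonant and $p,p'$ are the integers nearest to $h\alpha,h'\alpha$, then $|hp'-h'p|\le2HM^{(\e-1)/\beta}<1$. So all the fractions $p/h$ coincide. Their reduced denominator is itself resonant, and by Legendre's criterion it is some $q_n$. Thus all resonant $h$ are multiples of $q_n$. Moreover $q_n\le N$, $N\eta_n^\beta\le M^\e\le\eta_n^{-1/2}$, and $n\to\infty$ with $M$.

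By \eqref{dio}, the integers $h\ge0$ with $\|h\alpha\|<2x$ are $\gg x^{-1/\gamma}$ apart. Summing over dyadic ranges of $\|h\alpha\|$ and using Lemma \ref{expsum}, we get
\[ \E\sum_{\substack{h\le H\\ \text{nonresonant}}}\max_{N\le M}\frac{|T_h(N)|}{hM}\ll\frac{\log M}{\sqrt M}M^{(1-\e)(1/2-\kappa)}=M^{-\kappa-\e(1/2-\kappa)}\log M. \]
By Markov's inequality and the Borel--Cantelli lemma, this sum is a.s.\ $o(M^{-\kappa})$.

Let $\nu$ be the empirical measure of $S_k\alpha$ mod 1, $k\le N$. Let $\bar\nu$ be its average over the rotations by multiples of $1/q_n$, so that
\begin{equation}\label{period}
D(\bar\nu)=D_N(\{S_k\eta_n\})/q_n\le D(\nu).
\end{equation}
If there is no resonant $h$, let $\bar\nu$ be Lebesgue measure instead. In either case the Fourier coefficients of $\nu-\bar\nu$ vanish at resonant $h$, and are at most $|T_h(N)|/N$ in modulus elsewhere. Let $\chi$ be a fixed smooth probability density on $[-1,1]$, rescaled to $[-s,s]$ with $s=M^{-\kappa-\e/2}$. Then $D(\nu)\le D(\nu*\chi)+2s$ and $D(\bar\nu*\chi)\le D(\bar\nu)$, while $\sum_{h>H}|\hat\chi(h)|/h\ll1/M$. Expanding $(\nu-\bar\nu)*\chi$ in a Fourier series, we conclude that $D_N\le D(\bar\nu)+o(N^{-\kappa})$ a.s. Finally, $N^\kappa/q_n=(N\eta_n^\beta)^\kappa\theta_n^{-\beta\kappa}$ and $\ell(q_n)\le\ell(N)$.
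\end{proof}

\begin{lem}\label{ytail}
For every $K'>K$ there are $x_0,\eta_0>0$ such that $\P(Y(\eta)>K'x^\kappa)\le e^{-x}$ for all $x\ge x_0$ and all irrational $0<\eta\le\eta_0$.
\end{lem}

\begin{proof}
Put $\delta(T)=\eta^\beta\max_{N\le T\eta^{-\beta}}ND_N(\{S_k\eta\})$, and fix $K<K_1<K_2<K'$. We claim that for each fixed $v>0$,
\begin{equation}\label{chernoff}
\P(\delta(T)>vT)\ll\exp\big(-T(v/K_2)^{1/\kappa}\big)
\end{equation}
uniformly in $T$ and in small $\eta$. Let $t$ be the derivative at $v$ of the convex function $z\mapsto(z/K_1)^{1/\kappa}$. As $I\ge(D/K_1)^{1/\kappa}$,
\[ 0\le\sup_\nu\big(tD(\nu)-I(\nu)\big)\le tv-(v/K_1)^{1/\kappa}<tv-(v/K_2)^{1/\kappa}=:a. \]
By Varadhan's lemma, $\E\exp(tT_0D(L_{T_0}))<e^{aT_0}$ for some $T_0$. Let $N_0=\lfloor T_0\eta^{-\beta}\rfloor$ and $\xi=\eta^\beta N_0D_{N_0}(\{S_k\eta\})$. The invariance principle gives $\E e^{t\xi}\le\exp(a\eta^\beta N_0)$ for small $\eta$. By \eqref{sub}, $\delta(T)$ is at most $T_0$ plus a sum of $\lfloor T\eta^{-\beta}/N_0\rfloor$ independent copies of $\xi$. Hence $\E e^{t\delta(T)}\le e^{tT_0+aT}$, and \eqref{chernoff} follows.

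If $Y(\eta)>K'x^\kappa$, then
\begin{equation}\label{bad}
\delta(T)>K'x^\kappa T^{1-\kappa}\qquad\text{for some }T\le\eta^{-1/2}.
\end{equation}
Since $\delta(T)\le T$, such a $T$ is at least $(K')^{1/\kappa}x$.

Consider first $2^{i-1}x<T\le2^ix$ with $i>i_0$. Apply Theorem \ref{main} (i) with $\eta$ in place of $\alpha$, $H=1/(2\eta)$ and $u=2x+i$. By \eqref{reg} we have $W(H)\le A(H)^2\ll\eta^{-\beta}$. Since $2^ix\le2\eta^{-1/2}$, outside an event of probability $e^{-2x-i}$ we get
\[ \delta(2^ix)\ll2^ix\eta+\sqrt{u2^ix}\ll x\sqrt{i2^i}. \]
As $1-\kappa>1/2$, this excludes \eqref{bad} if the constant $i_0$ is large. The total probability of these ranges is at most $e^{-2x}$.

Fix $1<s<K'/K_2$. The remaining $T$ are covered by a fixed finite family of ranges $\tau x/s\le T\le\tau x$. In such a range, \eqref{bad} implies $\delta(\tau x)>v\tau x$ with $v=K'\tau^{-\kappa}/s$. By \eqref{chernoff}, this has probability $\ll\exp(-x(K'/(sK_2))^{1/\kappa})=o(e^{-x})$.
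\end{proof}

Apply Lemma \ref{ytail} with $\eta=\eta_n$ and $x=\lambda\theta_n^\beta\ell(q_n)$, where $\lambda>1$. By Lemmas \ref{ell} and \ref{reduce} and the Borel--Cantelli lemma, the upper limit in Theorem \ref{exact} is a.s.\ at most $K'\lambda^\kappa$. Hence it is at most $K$.

\section{Proof of the lower bounds}

\subsection{Theorems \ref{main}, \ref{test} and \ref{type}}

Assume \eqref{sector}. Constants may now depend on the law of $X_1\alpha$. Call $h\ge1$ \textit{good} if $h=1$ or $\rho(h)^2\le1/K_0$. The identity $1-|\varphi_h|^2=2\operatorname{Re}(1-\varphi_h)-\rho(h)^4$ and the condition $|\varphi_1|<1$ give
\begin{equation}\label{good}
1-|\varphi_h|^2\asymp\rho(h)^2\qquad\text{for good }h.
\end{equation}

\begin{lem}\label{single}
There is $c>0$ such that for all integers $q,N\ge1$ and all $u\ge1$,
\[ \P\left(\Delta_N^*\ge\frac cq\min\Big\{N,\frac{\sqrt{uN}}{\rho(q)}\Big\}\right)\ge ce^{-u}. \]
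\end{lem}

\begin{proof}
If $q$ is not good, the claim follows from the case $q=1$. So let $q$ be good, write $\rho=\rho(q)$, and let $C_0\ge1$ be a large constant.

Suppose $N\rho^2>C_0$. In Lemma \ref{tilt} take $f=\cos(2\pi qx)/(4q)$, $H=q$ and $\lambda=q\min\{\rho^2,\rho\sqrt{u/N}\}$. Then $R(f)=1/(4q\rho^2)$, and $(q\rho)^{-2}\ll\sigma(f)^2\le(q\rho)^{-2}$ by \eqref{good}. Thus $2\lambda R(f)\le1$, $1\ll a\le u$, and
\[ \frac a\lambda\asymp\frac1q\min\Big\{N,\frac{\sqrt{uN}}\rho\Big\}\ge\frac{\sqrt{C_0}}{q\rho^2}. \]
For large $C_0$ we have $a/\lambda\ge4R(f)$, and Lemma \ref{tilt} gives the claim.

Suppose $N\rho^2\le C_0$, and let $n=\lfloor N/(2C_0)\rfloor$. If $n=0$, use $\Delta_N^*\ge1$. Otherwise $|1-\varphi_q^k|\le k\rho^2\le1/2$ for $k\le n$, so $\E|T_q(n)|\ge n/2$. Hence $|T_q(n)|\ge n/4$ with probability at least $1/4$, and on this event $\Delta_n\gg N/q$ by \eqref{koksma}.
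\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Round $H$ down to a power of 2. It then suffices to treat the two cases $N\le8uH^2W(H)$ and $N\le8H^2A(H)^2$. The conclusion is stronger for smaller $H$, so in each case we take the least $H=2^m$ satisfying the inequality. Write $A=A(H)$, $W=W(H)$ and $w=\max_{l\le m}w_l$. Let $C_1,C_2\ge2$ be large constants.

\medskip\noindent\textit{Case 1: $N\le8uH^2W$.} There is $q\le H$ with $1/(q\rho(q))\ge w$. If $W\le C_1w^2$, Lemma \ref{single} for this $q$ gives the claim. Otherwise $m\ge1$ and $W(H/2)\ge W/2$, so $N>uH^2W$ by minimality.

Let $f$ be the Fej\'er mean of $\psi/2$, for which $|\hat f(h)|=(1-|h|/H)/(4\pi|h|)$ when $0<|h|\le H$. Then $V(f)\le1$, and Lemma \ref{entropy} gives $R(f)\ll Hw^2$ and $\sigma(f)^2\ll W$. Conversely,
\[ \sigma(f)^2\gg\sum_{h\le H/2}\frac1{h^2\rho(h)^2}\gg W(H/2)\gg W. \]
Here we used \eqref{good}; the terms which are not good add up to $O(1)$, and are absorbed by the term $h=1$. Take $\lambda=c_1/(HW)$ in Lemma \ref{tilt}. Then $a\asymp c_1^2u$ and
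\[ a/\lambda\asymp c_1N/H\ge c_1C_1Hw^2. \]
First choose $c_1$ so small that $2\lambda R(f)\le1$ and $a\le u$, and then $C_1$ so large that $a/\lambda\ge4R(f)$. Lemma \ref{tilt} gives the claim.

\medskip\noindent\textit{Case 2: $N\le8H^2A^2$.} We show that $\Delta_N^*\gg N/H$ with probability $\gg1$. If $A\le C_2w$, this is Case 1 with $u=C_2^2$. Otherwise $A(H/2)\ge A/2$, so $N>H^2A^2/2$ by minimality. In particular $N\rho(h)^2\ge C_2^2/2$ for $1\le h\le H$. By Lemma \ref{expsum}, for large $C_2$ we thus have
\begin{equation}\label{l1}
\E|T_h(N)|\gg\sqrt N/\rho(h)\qquad\text{for good }h\le H.
\end{equation}

Consider $l=0$ and the indices $l\le m$ at which $\lfloor\log_2(2^lw_l)\rfloor$ increases. The corresponding $w_l$ add up to at least $A/4$. For each such $l$, the maximum defining $w_l$ is attained at some $h\in(2^{l-1},2^l]$. Those $h$ which are not good contribute $O(1)=O(w)$ to the sum, hence at most $A/8$ if $C_2$ is large. Fix an integer $r\ge3$, and put $L=2^{r-1}$. Keeping every $r$th of the good $h$, from a suitable starting point, we obtain good $h_1<\dots<h_p\le H$ with
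\[ h_{i+1}\ge Lh_i,\qquad\rho(h_i)\ge L\rho(h_{i+1}),\qquad A':=\sum_{i=1}^p\frac1{h_i\rho(h_i)}\ge\frac A{8r}. \]

The function $F(x)=\sum_{k\le N}\psi(S_k\alpha-x)$ satisfies $|F|\le\Delta_N$ and $|\hat F(h)|=|T_h(N)|/(2\pi|h|)$. Integrate it against the Riesz product $\prod_{i=1}^p(1+\cos2\pi(h_ix+\omega_i))$, which is a probability density. Choose the phases $\omega_i$ so that the linear terms contribute $\sum_i|\hat F(h_i)|$. By \eqref{l1}, this sum has expectation $\gg\sqrt NA'$.

The other nonconstant terms have coefficients of modulus at most 1. Their frequencies are $h=\sum_{i=a}^b\e_ih_i$ with $a<b$, $\e_i\in\{0,\pm1\}$ and $\e_a\e_b\ne0$. Such an $h$ has $|h|\ge h_b/2$, and $\rho(h)\ge\rho(h_a)/2\ge L^{b-a}\rho(h_b)/2$ by \eqref{tri}. By Lemma \ref{expsum}, the expected sum of $|\hat F(h)|$ over these frequencies is
\[ \ll\sqrt NA'\sum_{j\ge1}(3/L)^j. \]
Fixing a large $r$, we obtain $\E\Delta_N\gg\sqrt NA\gg N/H$. On the other hand, $\E\Delta_N^2\ll NA^2$ by part (i). The Paley--Zygmund inequality completes the proof.
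\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{test}]
Suppose that $\lambda$ is not admissible. Whichever condition in \eqref{adm} fails, Theorem \ref{main} (ii) shows that $\sum_j\P(\Delta_{2^j}^*\ge c2^j/H_j)=\infty$. The same events, formed from the blocks $(X_k)_{2^j<k\le2^{j+1}}$, are independent, so a.s.\ infinitely many of them occur. When the $j$th occurs, \eqref{sub} provides $2^j\le N\le2^{j+1}$ with $\Delta_N\ge c2^{j-1}/H_j$. For this $N$ we have $D_N\ge cg(N)/(4\lambda)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{type}]
By \eqref{reg} the sector condition holds, so it suffices to show that no large $\lambda$ is admissible. If $\beta\gamma<2$, then $W\gg1$ makes the series in \eqref{adm} diverge for large $\lambda$. If $\beta\gamma=2$, then $b_n\asymp1$. By \eqref{cf}, $A(H)$ is then $\gg\log\log H$ for $\gamma>1$ and $\gg\log H$ for $\gamma=1$. So the first condition in \eqref{adm} fails for large $\lambda$.

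Let $\beta\gamma>2$. For each large $n$ take the first large $j$ with $H_j\ge2q_n$; distinct $n$ give distinct $j$. Then $H_j\asymp q_n$, $W(H_j)\gg q_n^{\beta\gamma-2}$ and $\log\log\log2^j\sim\log n$. The $j$th term of the series in \eqref{adm} is thus at least $\exp(-O(\lambda^{-\beta\gamma}\log n))$, and the series diverges for large $\lambda$.
\end{proof}

\subsection{Theorem \ref{exact}}

The constant $K$ does not depend on $\alpha$. Take $\alpha$ with $\theta_n\asymp1$, and compare the upper bound already proved in Theorem \ref{exact} with the lower bound in Theorem \ref{type}. This shows that $K>0$.

Return to any $\alpha$ of strong type $\gamma$. Take $\nu$, $v$ and $I'$ with $0<v<D(\nu)$ and $I(\nu)<I'<\infty$. There are an open arc $J$ and a continuous function $0\le f\le\mathbf 1_J$ with $\int f\,d\nu>|J|+v$. By the uniform large deviation lower bound, for some $T_0$,
\[ \inf_{x\in\T}\P\left(\frac1{T_0}\int_0^{T_0}f(x+Z_t)\,dt>|J|+v\right)>e^{-T_0I'}. \]
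Put $N_0=\lfloor T_0\eta^{-\beta}\rfloor$. By the invariance principle and the compactness of $\T$, the same inequality holds for the averages $N_0^{-1}\sum_{k\le N_0}f(x+S_k\eta)$ when $\eta$ is small. The Markov property then gives
\begin{equation}\label{blocks}
\P\big(D_{rN_0}(\{S_k\eta\})>v\big)\ge e^{-rT_0I'}\qquad(r=1,2,\dots).
\end{equation}

Let $q_n$ run over the large exceptional denominators, and set
\[ x_n=\theta_n^\beta\ell(q_n),\qquad N_n=\Big\lfloor\frac{x_n}{T_0I'}\Big\rfloor\big\lfloor T_0\eta_n^{-\beta}\big\rfloor\sim\frac{q_n^{\beta\gamma}\ell(q_n)}{I'}. \]
The ratios of consecutive $N_n$ tend to infinity, so the sum $M_n$ of the terms preceding $N_n$ is $o(N_n)$. Consider the event that the points $S_k\eta_n$, $M_n<k\le M_n+N_n$, have discrepancy greater than $v$. These events depend on disjoint sets of steps, and by \eqref{blocks} they have probability at least $e^{-x_n}$. By Lemma \ref{ell}, a.s.\ infinitely many of them occur. For such $n$ and $N=M_n+N_n$, relations \eqref{sub} and \eqref{period} give $D_N\ge(v-o(1))/q_n$. Also $\ell(N)\sim\ell(q_n)$ by Lemma \ref{ell}. Therefore
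\[ \limsup_{N\to\infty}\left(\frac N{\ell(N)}\right)^\kappa D_N\ge\frac v{(I')^\kappa}\quad\text{a.s.} \]
The right hand side can be taken arbitrarily close to $K$, which proves Theorem \ref{exact}.

\section{Proof of Theorem \ref{drift}}

By reflection we may assume $\mu>0$. We compare the visits of the walk with a constant density on the integers between $0$ and $S_N$. Put
\[ \omega_N(j)=\#\{0\le k<N:S_k=j\}-\frac{\mathbf 1_{j\ge0}-\mathbf 1_{j\ge S_N}}\mu,\qquad\Xi_N=\sup_J\Big|\sum_{j:\,j\alpha\in J}\omega_N(j)\Big|, \]
where $J$ runs over all arcs, including $\T$. The choice $J=\T$ gives $|S_N-\mu N|\le\mu\Xi_N$. Consequently
\[ ND_N=\mu^{-1}\lfloor\mu N\rfloor D_{\lfloor\mu N\rfloor}(\{n\alpha\})+O(\Xi_N+1), \]
and it suffices to prove that $\Xi_N=O(\sqrt{N\log\log N})$ a.s.

\begin{lem}\label{tight}
The random variables $n^{-1/2}\max_{N\le n}\Xi_N$, $n\ge1$, are bounded in probability.
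\end{lem}

\begin{proof}
Let $a_j=\mathbf 1_{j\ge0}-\P(X_1\le j)$. The finite variance gives $\sum_j(1+|j|)|a_j|<\infty$. The function
\[ \sum_ja_je(jx)=\frac{1-\varphi(2\pi x)}{1-e(x)} \]
equals $\mu$ at $0$, and has no zeros because $X_1$ is primitive. By Wiener's lemma for the weight $1+|j|$, its reciprocal has coefficients $a_j'$ with $\sum_j(1+|j|)|a_j'|<\infty$. Hence $G(j)=\sum_{i\le j}a_i'$ satisfies
\[ G(j)-\E G(j-X_1)=\mathbf 1_{j=0},\qquad\sum_j|G(j)-\mathbf 1_{j\ge0}/\mu|<\infty. \]
It follows that
\[ \zeta_k(j)=G(j-S_k)-G(j-S_{k-1})+\mathbf 1_{S_{k-1}=j} \]
are martingale differences, with $\sum_j|\zeta_k(j)|\ll1+|X_k|$. For $E\subset\Z$ write $\zeta_k(E)=\sum_{j\in E}\zeta_k(j)$ and $z_k(E)=\sum_{j\in E}|\zeta_k(j)|$. Telescoping gives, uniformly in $E$,
\begin{equation}\label{omega}
\sum_{j\in E}\omega_N(j)=\sum_{k=1}^N\zeta_k(E)+O(1).
\end{equation}

Let $\E_{k-1}$ denote expectation given $X_1,\dots,X_{k-1}$, and put $U(E)=\sum_{k\ge1}\E_{k-1}z_k(E)^2$. Its $k$th term is a function of $S_{k-1}$. Since $z_k(E)^2\ll(1+|X_k|)z_k(E)$, the sum of this function over $\Z$ is $\ll|E|\,\E(1+|X_1|)^2$. The walk is transient, so $\E U(E)\ll|E|$ uniformly in the starting point. Expanding the cube and using the Markov property, we also get $\E U(E)^3\ll|E|^3$.

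With probability as close to 1 as we wish, $S_0,\dots,S_n$ lie in a deterministic interval $\Lambda$ of $2^r\asymp n$ integers. Order $\Lambda$ by the value of $\{j\alpha\}$. For $0\le i\le r$, cut it into $2^i$ consecutive blocks of equal size, said to be of level $i$. For $x\in\Lambda$ let $E_i=E_i(x)$ be the block of level $i$ containing $x$, and let $\Pi_i=\Pi_i(x)$ be the set of elements preceding $E_i$. By \eqref{omega}, it suffices to bound $\sum_{k\le N}\zeta_k(E)$ for $E=\Lambda$ and for all $E=\Pi_r(x)$. Doob's inequality deals with $E=\Lambda$.

Let $B$ be large, and put $t_i=\sqrt n\,2^{-i/4}$. By the third moment bound, outside an event of probability $O(B^{-3})$,
\begin{equation}\label{brackets}
U(E)\le Bt_i^2\qquad\text{for all $i$ and all blocks $E$ of level $i$}.
\end{equation}
Let $i_k=i_k(x)$ be the least $i<r$ with $z_k(E_i)>t_i$, or $r$ if there is none. Then
\[ \zeta_k(\Pi_r)=\sum_{i=1}^r\zeta_k(\Pi_i\setminus\Pi_{i-1})\mathbf 1_{i_k\ge i}+\sum_{i=0}^{r-1}\zeta_k(\Pi_r\setminus\Pi_i)\mathbf 1_{i_k=i}. \]
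As the left hand side is a martingale difference, we may subtract from every term its conditional expectation.

The $i$th term of the first sum depends on $x$ only through $E_i$, and its modulus is at most $\min\{t_{i-1},z_k(E_{i-1})\}$. The $i$th term of the second sum has modulus at most $y_{k,i}=z_k(E_i)\mathbf 1_{i_k=i}$. This too depends only on $E_i$. It is at most $z_k(E_i)^2/t_i$, and at most $t_{i-1}$ if $i\ge1$. After centering and summing over $k\le N\le n$, the $i$th term of the second sum therefore contributes at most
\[ \sum_{k=1}^n(y_{k,i}+\E_{k-1}y_{k,i})\le\sum_{k=1}^n(y_{k,i}-\E_{k-1}y_{k,i})+\frac{2U(E_i)}{t_i}. \]
For $i=0$ the left hand side is independent of $x$ and has expectation $O(\sqrt n)$. For each $i\ge1$ we are left with $2^{i+1}$ martingales. Their increments are $O(t_i)$, and on the event \eqref{brackets} their conditional variances add up to $O(Bt_i^2)$. Apply \eqref{freedman} to each of them with $u=Bi$. Outside a further event of probability $\sum_{i\ge1}2^{i+2}e^{-Bi}$, the levels $i\ge1$ contribute $\ll\sum_iBit_i\ll B\sqrt n$, simultaneously for all $x$ and all $N\le n$. Both exceptional probabilities tend to 0 as $B\to\infty$.
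\end{proof}

Choose $B$ such that $\P(\max_{N\le n}\Xi_N>B\sqrt n)\le1/32$ for all $n$. As in \eqref{sub}, we have $\Xi_{M+N}\le\Xi_M+\Xi_N'$, where $\Xi'$ belongs to the walk restarted at time $M$. Also $\Xi_1\le1+|X_1|/\mu$.

Let $M=2^j$, $L=\lceil\log j\rceil$ and $n=\lceil M/L\rceil$. Run the walk in stages, restarting after $n$ steps, or earlier if the current $\Xi'$ exceeds $B\sqrt n$. The stages are i.i.d., and each is shorter than $n$ with probability at most $1/32$. So the first $2L$ stages cover $M$ steps, except with probability at most $\binom{2L}L32^{-L}\le j^{-2}$. By the Borel--Cantelli lemma, a.s.\ for all large $j$,
\[ \max_{N\le M}\Xi_N\ll L\sqrt n+\sum_{k\le M}|X_k|\mathbf 1_{|X_k|>\sqrt n}. \]
The first term is $O(\sqrt{M\log\log M})$. In the second, $n\ge ck/\log\log k$ for $16\le k\le M$ with some $c>0$, and
\[ \sum_{k\ge16}\frac{\E\big(|X_1|\mathbf 1_{X_1^2>ck/\log\log k}\big)}{\sqrt{k\log\log k}}\ll\E X_1^2<\infty. \]
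By Kronecker's lemma, the second term is a.s.\ $o(\sqrt{M\log\log M})$. This proves Theorem \ref{drift}.

\end{document}
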